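\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Gla}{Gla}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{The sharp shift of the Glassey exponent for wave equations with scale-invariant damping and mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study small solutions of $u_{tt}-\Delta u+\frac{\mu}{1+t}u_t+\frac{\nu^2}{(1+t)^2}u=|u_t|^p$ in $\R^n$. We prove blow-up up to an exponent $p_*$ which, for strong damping, is larger than the expected critical value $p_{\Gla}(n+\mu)$. The exponent and the lifespan estimates are optimal: without symmetry for $n\le3$, and for radial data in every dimension. For all $n,\mu,\nu,p$ we also decide whether small smooth compactly supported data always give global $C^1$ solutions. This happens if and only if $p>p_*$ and, in addition, $p>\frac{n-1}2$ or $p$ is an even integer. In particular, for $C^1$ solutions the Glassey conjecture is true in dimension four and false in all higher dimensions. For $p=3$ and $n\ge9$ there are small solutions that cannot even be continued as weak solutions.
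\end{abstract}

\begin{flushleft}
\textbf{AMS Classification (2020)} Primary: 35B44, 35L71; Secondary: 35B33, 35A01
\end{flushleft}

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{CP}
\begin{cases}
\cL u\doteq u_{tt}-\Delta u+\frac{\mu}{1+t}u_t+\frac{\nu^2}{(1+t)^2}u=|u_t|^p, & x\in\R^n,\ t>0,\\
u(0,x)=\eps u_0(x),\quad u_t(0,x)=\eps u_1(x), & x\in\R^n,
\end{cases}
\end{equation}
with $\mu,\nu^2\ge0$, $p>1$ and a small parameter $\eps>0$. The balance between damping and mass is measured by
\[
\delta\doteq(\mu-1)^2-4\nu^2 .
\]

For $\mu=\nu=0$, Glassey conjectured that $p_{\Gla}(n)\doteq1+\frac2{n-1}$ separates blow-up from small data global existence. Blow-up for $p\le p_{\Gla}(n)$ holds in all dimensions \cite{Zhou}. Global existence was proved for $n=2,3$ in \cite{HT,Tz}, and for radial data, $n\geq 3$ and $p_{\Gla}(n)<p<1+\frac2{n-2}$ in \cite{HWY}. The case of general data in dimension $n\ge4$ has remained open (see for instance \cite{DW}).

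For \eqref{CP}, blow-up has been proved below successively better shifts of $p_{\Gla}$. Lai and Takamura \cite{LT} obtained $p\le p_{\Gla}(n+2\mu)$ when $\nu=0$. Palmieri and Tu \cite{PT} obtained $p\le p_{\Gla}(n+\sigma)$, where $\sigma=\mu$ for $\delta\ge1$ and $\sigma=\mu+1-\sqrt\delta$ for $0\le\delta<1$. Hamouda and Hamza \cite{HH1,HH2} reached $p\le p_{\Gla}(n+\mu)$ for all $\delta\ge0$. Recently Hamza \cite{Ha} treated $\delta<0$ for $p<p_{\Gla}(n+\mu)$, with a small loss in the exponent of the lifespan. On the existence side, Fino and Hamza \cite{FH} have results for $\nu=0$ and $n\le3$, which show that $p_{\Gla}(n+\mu)$ is critical when $n=1$ and $0<\mu\le2$; see also \cite{COR} for $n=3$, $p=2$. Accordingly, $p_{\Gla}(n+\mu)$ has been regarded as the critical exponent (cf. \cite{HH2,NP}).

We show that this is correct only for $\delta\le(n+2)^2$. The right shift is
\begin{equation}\label{shift}
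\sigma_*\doteq\begin{cases}\mu&\text{if }\delta\le(n+2)^2,\\ \mu+n+2-\sqrt\delta&\text{if }\delta>(n+2)^2,\end{cases}
\qquad p_*\doteq p_{\Gla}(n+\sigma_*),
\end{equation}
with $p_{\Gla}(1)=\infty$. Note that $0\le\sigma_*\le\mu$. In the massless case
\[
p_*=\max\Big\{p_{\Gla}(n+\mu),\,1+\frac1{n+1}\Big\}.
\]
A competition with an exponent of Fujita type was observed for the nonlinearity $|\nabla u|^p$ in \cite{TW}.

We also find a second obstruction to global existence, which has nothing to do with decay. The function $|v|^p$ is not smooth at $v=0$, unless $p$ is an even integer. It can therefore create a singularity along an incoming light cone, and in high dimensions the focusing of this singularity destroys the solution.

\section{Main results}

Let $R$ be the least radius such that the data are supported in $\{|x|\le R\}$. A \emph{weak solution} on $[0,T)$ is a function $u\in C([0,T);H^1)\cap C^1([0,T);L^2)$, supported in $\{|x|\le t+R\}$, with $u_t\in L^p_{\rm loc}([0,T)\times\R^n)$, which takes the data and solves the equation in distributions. The lifespan $T(\eps)$ is the supremum of those $T$ for which a weak solution exists. A \emph{$C^1$ solution} is a distributional solution in $C^1([0,T)\times\R^n)$. By the local energy inequality, $C^1$ solutions are unique in every backward light cone. In particular they are weak solutions, and they are radial if the data are. Throughout,
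\[
\tau\doteq1+t,\qquad F(v)\doteq|v|^p,\qquad \beta\doteq\tfrac{n+\sigma_*-1}2,\qquad\gamma\doteq1-\beta(p-1),
\]
so that $p\le p_*$ if and only if $\gamma\ge0$. Other notation is local to each section.

\begin{theorem}\label{T1}
Let $n\ge1$, $\mu,\nu^2\ge0$ and $1<p\le p_*$. Let $(u_0,u_1)\in H^1\times L^2$ be nonnegative, compactly supported and not both zero. Then, for small $\eps$,
\[
T(\eps)\le\begin{cases}C\eps^{-\left(\frac1{p-1}-\frac{n+\sigma_*-1}2\right)^{-1}}&\text{if }p<p_*,\\ \exp\big(C\eps^{-(p-1)}\big)&\text{if }p=p_*,\end{cases}
\]
with $C$ independent of $\eps$.
\end{theorem}

\begin{theorem}\label{T2}
Let $n\ge1$, $\mu,\nu^2\ge0$, $p>1$ and $u_0,u_1\in C_0^\infty(\R^n)$. Assume that
\begin{enumerate}
\item[(a)] $p>\frac{n-1}2$ or $p$ is an even integer; or
\item[(b)] $n\ge4$, $p<1+\frac2{n-2}$ and the data are radial.
\end{enumerate}
Then there is $c>0$ such that, for small $\eps$, \eqref{CP} has a weak solution on $[0,T)$, where
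\[
T=\begin{cases}c\,\eps^{-\left(\frac1{p-1}-\frac{n+\sigma_*-1}2\right)^{-1}}&\text{if }p<p_*,\\ \exp\big(c\,\eps^{-(p-1)}\big)&\text{if }p=p_*,\\ \infty&\text{if }p>p_*.\end{cases}
\]
In case (a) it is a $C^1$ solution, and $|u_t|\le C\eps(1+t)^{-\beta}$.
\end{theorem}

\begin{remark}
Condition (a) always holds for $n\le3$. For $n\ge4$ we have $p_*\le p_{\Gla}(n)<1+\frac2{n-2}$. So in no dimension, and for no $\mu,\nu$, can the interval of exponents or the lifespan bounds in Theorem \ref{T1} be improved.
\end{remark}

Condition (a) is also necessary for $C^1$ solutions.

\begin{theorem}\label{T3}
Let $\mu,\nu^2\ge0$ and $1<p\le\frac{n-1}2$, where $p$ is not an even integer. Given $T>0$ and a sequence $\eps_j>0$, there are radial $u_0,u_1\in C_0^\infty(\R^n)$ such that for no $\eps=\eps_j$ does \eqref{CP} have a $C^1$ solution on $[0,T)$.
\end{theorem}

The three theorems together give a complete classification.

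\begin{corollary}\label{Cor}
For $n\ge1$, $\mu,\nu^2\ge0$ and $p>1$ the following are equivalent.
\begin{enumerate}
\item[(i)] For every $u_0,u_1\in C_0^\infty(\R^n)$, problem \eqref{CP} has a global $C^1$ solution for all sufficiently small $\eps$.
\item[(ii)] $p>p_*$, and either $p>\frac{n-1}2$ or $p$ is an even integer.
\end{enumerate}
In particular, for $\mu=\nu=0$, (i) holds for all $p>p_{\Gla}(n)$ if and only if $n\le4$.
\end{corollary}

By Theorem \ref{T2}(b), a solution may survive the loss of $C^1$ regularity. The last result shows that it does not always do so.

\begin{theorem}\label{T4}
Let $\mu,\nu^2\ge0$, let $p\ge3$ be an odd integer and $n\ge\max\{9,2p+2\}$. There are $r_0>0$ and radial $u_0,u_1\in C_0^\infty(\R^n)$ such that, for every small $\eps>0$, problem \eqref{CP} has a $C^2$ solution $U$ in the cone $\cC=\{t\ge0,\ t+|x|\le r_0\}$, but no weak solution on $[0,r_0)$ agrees with $U$ in $\cC$.
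\end{theorem}

We briefly describe the proofs. For $\delta\le(n+2)^2$, Theorem \ref{T1} follows from Zhou's reduction to one variable \cite{Zhou}, as in \cite{PT}. We work in a thin strip, where no representation formula is needed and the sign of $\delta$ plays no role. For $\delta>(n+2)^2$ we show that the spreading of the mass of $u$ forces $u_t$ to be large inside the light cone, and we conclude by a slicing argument in the spirit of \cite{AKT}. For Theorem \ref{T2} we use a fractional number of Klainerman's vector fields \cite{Kl}, in norms that are uniform over dyadic distances from the light cone. In the radial case we treat the origin as in \cite{HWY}. For Theorems \ref{T3} and \ref{T4} we make $u_t$ vanish along, or to high order on, an incoming cone. Related ideas occur in \cite{JMR} (nonlinear focusing) and \cite{CDW} (loss of regularity caused by a nonsmooth power).

\section{Proof of Theorem \ref{T1}}

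Let $u$ be a weak solution on $[0,T)$. Here and in the next section we use the identity
\begin{equation}\label{conj}
\tau^{\mu/2}\cL u=(\partial_t^2-\Delta+c_0\tau^{-2})(\tau^{\mu/2}u),\qquad c_0\doteq\tfrac{1-\delta}4 .
\end{equation}

\subsection{Comparison argument: the case $\delta\le(n+2)^2$}

After a rotation, $(R,0,\dots,0)$ lies in the support of the data. Write $x=(z,x')$ and set $W=\tau^{\mu/2}\int u\dd x'$ and $G=\tau^{\mu/2}\int|u_t|^p\dd x'$, with no integration if $n=1$. The function $W$ is continuous, vanishes for $z\ge t+R$, and has nonnegative data $\eps W_0,\eps W_1$. By \eqref{conj},
\[
W=\eps W^0+\mathcal IG-c_0\,\mathcal I(\tau^{-2}W).
\]
Here $W^0$ is the free wave with data $W_0,W_1$, and $\mathcal If(P)$ is half the integral of $f$ over the backward characteristic triangle $\triangle_P$.

Let $\eta=(4|c_0|+1)^{-1}$. Let $z_0$ be a maximum point of $W_0(z)+\int_z^\infty W_1$ on $[R-\eta,R]$. The maximum $M$ is positive. Take $P=(z-z_0,z)$ with $z\ge R+1$. Then $W^0(P)=M/2$, while $0\le W^0\le M$ and $0\le\mathcal IG\le\mathcal IG(P)$ on $\triangle_P$. The time slices of $\triangle_P\cap\supp W$ have length at most $\eta$, so $|c_0\mathcal I(\tau^{-2}W)|\le\frac18\sup_{\triangle_P}|W|$ on $\triangle_P$. It follows first that $\sup_{\triangle_P}|W|\le2(\eps M+\mathcal IG(P))$, and then that
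\[
Y(z)\doteq W(z-z_0,z)\ge\tfrac14\big(\eps M+\mathcal IG(P)\big).
\]
The triangle contains the points $(t',z')$ with $R+1\le z'\le z$ and $z'-R\le t'\le z'-z_0$. There $1+t'\approx z'$, and $|x'|^2\lesssim z'$ on $\supp u$. H\"older's inequality in $(t',x')$ and the fundamental theorem of calculus in $t'$ give $\int G\dd t'\gtrsim z'^{-\frac{n+\mu-1}2(p-1)}Y(z')^p$. Since $\sigma_*=\mu$,
\[
Y(z)\ge H(z)\doteq c\eps+c\int_{R+1}^zz'^{\gamma-1}Y(z')^p\dd z' .
\]
Thus $H'\ge cz^{\gamma-1}H^p$, and therefore $\int_{R+1}^zz'^{\gamma-1}\dd z'\lesssim\eps^{1-p}$ whenever $z-z_0<T$. This is the claimed bound.

\subsection{Moments and slicing: the case $\delta>(n+2)^2$}

Now $a\doteq\frac{\mu-1-\sqrt\delta}2\ge0$ and $\beta=n+1+a$. As functions of $\tau$, let
\[
M_m=\int|x|^{2m}u\dd x,\qquad y_m=\tau^aM_m\qquad(m=0,1,\dots).
\]
Since $a^2-(\mu-1)a+\nu^2=0$, the equation gives
\begin{equation}\label{mom}
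\tau^{-1-\sqrt\delta}\big(\tau^{1+\sqrt\delta}y_m'\big)'=2m(2m+n-2)\,y_{m-1}+\tau^a\int|x|^{2m}|u_t|^p\dd x,
\end{equation}
where the first term on the right is absent for $m=0$. We have $y_m(1),y_m'(1)\ge0$. By induction all $y_m$ are nonnegative and nondecreasing, and $y_0(\tau)\gtrsim\eps$ for $\tau\ge2$. For $0<\theta\le1$, two integrations of \eqref{mom} give $y_m(e^\theta\tau)\gtrsim(\theta\tau)^2y_{m-1}(\tau)$. Applying this $m$ times with $\theta/m$ in place of $\theta$, we get
\begin{equation}\label{spread}
y_m(e^\theta\tau)\gtrsim(\theta\tau)^{2m}y_0(\tau).
\end{equation}

Fix $m$ with $2m>1+\sqrt\delta+a$. By \eqref{spread} there is $\tau_0\ge2$, independent of $\eps$, such that $M_m(\tau)\ge2M_m(1)$ for $\tau\ge\tau_0$. Put $J(\tau)=\int_0^{\tau-1}\!\int(1+t)^{1+\sqrt\delta+a}|u_t|^p\dd x\dd t$. For $\tau\ge\tau_0$, H\"older's inequality gives
\[
M_m(\tau)\le2\int_0^{\tau-1}\!\!\int|x|^{2m}|u_t|\dd x\dd t\lesssim J(\tau)^{\frac1p}\,\tau^{2m+\frac{n+1}{p'}-\frac{1+\sqrt\delta+a}p}.
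\]
By \eqref{mom}, $\tau^{1+\sqrt\delta}y_0'\ge J$. Hence $y_0'\gtrsim\tau^{\gamma-1}(\tau^{-2m}y_m)^p$. We integrate over $[e^{\theta/2}\tau,e^\theta\tau]$ and use \eqref{spread}. With $N=2mp+1$, and as long as the solution exists,
\begin{equation}\label{frame}
y_0(e^\theta\tau)\ge y_0(\tau)+c\,\theta^N\tau^\gamma y_0(\tau)^p\qquad(\tau\ge\tau_0,\ 0<\theta\le1).
\end{equation}

Suppose that $c\tau^\gamma y_0(\tau)^{p-1}\ge1$ for some $\tau\ge\tau_0$. Apply \eqref{frame} successively with $\theta_j=2^{-j(p-1)/N}$, $j\ge0$. Each step at least doubles $y_0$, and $\sum\theta_j<\infty$. Therefore $T\lesssim\tau$.

If $\gamma>0$, the supposition holds for $\tau=C\eps^{-(p-1)/\gamma}$, because $y_0\gtrsim\eps$. If $\gamma=0$, use \eqref{frame} with $\theta=1$. Passing from a level $Y$ to the level $2Y$ takes at most $1+Y^{1-p}/c$ steps. So the supposition holds after $O(\eps^{1-p})$ steps, that is, for some $\tau\le\exp(C\eps^{1-p})$. \qed

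\section{Proof of Theorem \ref{T2}}

\subsection{A composition estimate}

The next estimate goes back to Kateb \cite{Ka}. We include a proof, since the exact range of $s$ matters.

\begin{lemma}\label{comp}
Let $s>\frac12$, and let $s<p+\frac12$ unless $p$ is an even integer. For real $g\in H^s\cap L^\infty(\R^d)$ we have $\|F(g)\|_{H^s}\lesssim\|g\|_{L^\infty}^{p-1}\|g\|_{H^s}$.
\end{lemma}

\begin{proof}
For even $p$ this is the usual product estimate. In general we may assume $\|g\|_\infty\le1$, and also $d=1$, because $\langle\xi\rangle^{2s}\approx1+\sum|\xi_i|^{2s}$. Fix an integer $m>p+\frac12$. For a dyadic interval $I$ with $|I|\le1$, let $e_I(g)$ be the distance in $L^\infty(3I)$ from $g$ to the polynomials of degree $<m$, and let $P_I$ attain it. Since $\frac12<s<m$, we have \cite[Section 3.5.1]{Tr}
\[
\|g\|_{H^s}^2\approx\|g\|_{L^2}^2+\sum_I|I|^{1-2s}e_I(g)^2 .
\]
For a polynomial $P$ of degree $<m$, set $a_i=|I|^i\sup_{3I}|P^{(i)}|$, so that $a_i\lesssim a_0$, and
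\[
\Psi_I(P)=a_0^p\sum_{i=1}^{m-1}(a_i/a_0)^{m/i}.
\]
On bounded sets, $\Psi_I$ is Lipschitz for the norm of $L^\infty(3I)$, uniformly in $I$. We claim that
\begin{equation}\label{psi}
e_I(F(P))\lesssim\Psi_I(P),\qquad\sum_{J\subset I,\ |J|=h|I|}\Psi_J(P)^2\lesssim h^{2p}\,\Psi_I(P)^2 .
\end{equation}
If $a_1<a_0/6$, then $|P|\ge a_0/2$ on $3I$. The first bound then follows from Taylor's formula and the chain rule, and the second from $\Psi_J\lesssim h^m\Psi_I$. If $a_1\ge a_0/6$, then $\Psi_I\approx a_0^p$ and the first bound is trivial. Let $d_J|I|$ be the distance from the centre of $J$ to the nearest complex root of $P$, and $\rho_J=\min\{1,h+d_J\}$. Then
\[
\sup_{3J}|P|\lesssim a_0\rho_J,\qquad|J|^i\sup_{3J}|P^{(i)}|\lesssim(h/\rho_J)^i\sup_{3J}|P| .
\]
So $\Psi_J\lesssim a_0^ph^m\rho_J^{p-m}$. Summing the squares proves \eqref{psi}, as $2m-2p>1$.

Let $S_l$ and $D_l$ be the sums of $|I|^{1-2s}\Psi_I(P_I)^2$ and of $|I|^{1-2s}e_I(g)^2$ over $|I|=2^{-l}$. For $J\subset I$ we have $|P_J-P_I|\le2e_I(g)$ on $3J$. Hence \eqref{psi} gives
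\[
S_{l+L}\le C2^{-L(2p+1-2s)}S_l+C_LD_l .
\]
Fix $L$ so large that the first coefficient is at most $\frac12$. For $l<L$ we have $S_l\lesssim\|g\|_{H^s}^2$, because $\Psi_I(P_I)\lesssim\sup_{3I}|g|$. Thus $\sum_lS_l\lesssim\|g\|_{H^s}^2$. It remains to note that $e_I(F(g))\lesssim e_I(g)+\Psi_I(P_I)$.
\end{proof}

\subsection{The linear estimate}

Put $\bar t=t+R+1$, $q=\bar t-|x|$ and $y=x/\bar t$. Solutions are supported in $\mathcal K=\{t\ge0,\ q\ge1\}$. For $j\ge0$ let $T_j=2^j(R+1)$ and $I_j=\{t>0:T_j/2<\bar t<2T_j\}$. Let $N_0=\{|y|<\frac34\}$ and $N_l=\{2^{-l-2}<1-|y|<2^{-l}\}$ for $l\ge1$. A \emph{cell} is a set
\[
C=C_{jl}=\{t\in I_j,\ y\in N_l\}
\]
which meets $\mathcal K$. On it $\bar t\approx T\doteq T_j$ and $Q/8<q<2Q$, where $Q\doteq2^{-l}T_j$.

Sobolev norms on $C_{jl}$ and on $N_l$ are taken in the coordinates $(\bar t/T_j,y)$ if $l=0$, and $(\bar t/T_j,\,2^l(1-|y|),\,\omega)$ with $\omega=y/|y|$ if $l\ge1$. In these coordinates there are at most four different cells. Consider the vector fields $\Gamma=(S,L_1,\dots,L_n)$, where $S=\bar t\partial_t+x\cdot\nabla$ and $L_i=x_i\partial_t+\bar t\partial_i$. In the variables $(\bar t,y)$,
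\[
S=\bar t\partial_{\bar t},\qquad L_i-y_iS=\partial_{y_i}-y_i\,y\cdot\nabla_y=\omega_i(1-|y|^2)\partial_{|y|}+|y|^{-1}(\nabla_\omega)_i .
\]
So they form a frame on each cell, with uniform bounds in the cell coordinates. The Lebesgue measure $\mathrm dx$ is comparable to $T^{n-1}Q$ times the coordinate measure of $N_l$. Define
\[
[v]_{s,C}=\|v\|_{H^s(C)}+\sup_{t\in I_j}\|v(t)\|_{H^s(N_l)},\qquad X_s(v)=\sup_{j,l}\,T_j^\beta\,[v]_{s,C_{jl}} .
\]

\begin{proposition}\label{lin}
Let $s\ge0$, and let $\cL u=f$ with zero data and $\supp f\subset\mathcal K$. Then
\[
X_s(u_t)\lesssim\sum_{i\ge0}T_i^{\beta+1}\sup_l\|f\|_{H^s(C_{il})}.
\]
\end{proposition}

\begin{proof}
Take a partition of unity $\phi_i(t)\psi_l(y)$ on $\mathcal K$, subordinate to the cells and uniformly smooth in their coordinates. Fix a cell $C'=C_{il}$ with parameters $T',Q'$, and replace $f$ by $\phi_i\psi_lf$. By finite speed of propagation, the corresponding solution vanishes on a cell $C$ with parameters $T,Q$ unless $T'\lesssim T$ and $Q'\lesssim Q$. For such $C$ we prove
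\begin{equation}\label{cell}
T^\beta[u_t]_{s,C}\lesssim T'^{\beta+1}\Big(\frac{Q'}Q+\frac{Q'}{T'}\Big)^{1/2}\|f\|_{H^s(C')}.
\end{equation}
The proposition follows by summing a geometric series in $Q'$. By interpolation, at each fixed $t$ for the second part of the norm, it suffices to prove \eqref{cell} for integers $s=m$ and smooth $f$.

Let $w=\tau^{\mu/2}u$, $G=\tau^{\mu/2}\phi_i\psi_lf$, $b=\frac{\mu-\sigma_*}2$, $\partial=(\partial_t,\nabla)$, and
\[
E_m(t,Q)=\sum_{|\alpha|\le m}\|\partial\Gamma^\alpha w(t)\|_{L^2(q\le Q)},\quad E_m(t)=E_m(t,\infty),\quad A=T'^{\frac{n+\mu+1}2}Q'^{\frac12}\|f\|_{H^m(C')}.
\]
Then $\sum_{|\alpha|\le m}\|\Gamma^\alpha G\|_{L^1_tL^2_x}\lesssim A$. The commutation relations of $\Gamma$ with $\Box=\partial_t^2-\Delta$ and \eqref{conj} give
\begin{equation}\label{comm}
\sum_{|\alpha|\le m}|\Box\Gamma^\alpha w|\lesssim\sum_{|\alpha|\le m}\big(|\Gamma^\alpha G|+\tau^{-2}|\Gamma^\alpha w|\big).
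\end{equation}
Integrating radially inward from $|x|=\bar t$, where $w$ vanishes, we also have
\begin{equation}\label{poin}
\sum_{|\alpha|\le m}\|\Gamma^\alpha w(t)\|_{L^2(q\le Q)}\le\min\{Q,\bar t\,\}\,E_m(t,Q).
\end{equation}

\emph{Step 1: the interval $I_i$.} If $i\ge1$, then $E_m(0)=0$. If $i=0$, then $E_m(0)\lesssim A$ by the equation and the trace theorem; the constant is uniform, since there are finitely many cells with $i=0$. The energy inequality, \eqref{comm}, \eqref{poin} and Gronwall's lemma give $E_m(t)\lesssim A$ up to the end $\tau=\tau_1\approx T'$ of $I_i$.

\emph{Step 2: total energy.} We claim that
\begin{equation}\label{total}
E_m(t)\lesssim A(\tau/\tau_1)^{\frac12+b}\qquad(\tau\ge\tau_1).
\end{equation}
For these times $\hat w''+(|\xi|^2+c_0\tau^{-2})\hat w=0$. Let $e=|\hat w'|+(|\xi|+\tau^{-1})|\hat w|$. We use the customary splitting into zones (cf. \cite{Wi}). In the zone $\tau|\xi|\ge1$, $e$ grows at most by a bounded factor, because $\int_{1/|\xi|}^\infty|\xi|^{-1}\tau^{-2}\dd\tau=1$. For $\xi=0$ the solutions are spanned by $\tau^{(1\pm\sqrt\delta)/2}$, with a logarithm if $\delta=0$. As $b+\frac{n+1}2=\max\{\frac{n+1}2,\frac{\operatorname{Re}\sqrt\delta-1}2\}$, they satisfy $e(\tau)\lesssim(\tau/\tau')^{b+\frac{n+1}2}e(\tau')$ for $\tau\ge\tau'$. By Duhamel's formula and Gronwall's lemma the same holds in the zone $\tau|\xi|\le1$, because $\int_0^{1/|\xi|}|\xi|^2\tau\dd\tau\le1$. Finally, the support condition and \eqref{poin} give $e(\tau_1,\xi)\lesssim\tau_1^{n/2}A$. Hence
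\[
E_0(t)^2\lesssim A^2+A^2\tau_1^n\int_{|\xi|\le1/\tau_1}\Big(\frac{\min\{\tau,|\xi|^{-1}\}}{\tau_1}\Big)^{2b+n+1}\mathrm d\xi\lesssim A^2(\tau/\tau_1)^{2b+1}.
\]
For $m\ge1$ we have $\sum_{|\alpha|\le m}\|\Gamma^\alpha w\|_{L^2}\lesssim\tau E_{m-1}$. So \eqref{comm} yields $E_m\lesssim A+\int_{\tau_1}^\tau E_{m-1}\,\frac{\mathrm d\tau'}{\tau'}$, and \eqref{total} follows by induction.

\emph{Step 3: energy near the light cone.} For all $t\ge0$ and $Q>0$,
\begin{equation}\label{morrey}
E_m(t,Q)\lesssim A(1+Q/T')^{\frac12+b}.
\end{equation}
For $\tau\le\max\{\tau_1,Q\}$ this is contained in Steps 1 and 2. For later times we apply the energy inequality in $\{q\le Q\}$, which is the exterior of a forward light cone. By \eqref{comm} and \eqref{poin}, the source is bounded there by $CQ\tau^{-2}E_m(t,Q)$. Since $\int_Q^\infty Q\tau^{-2}\dd\tau=1$, Gronwall's lemma proves \eqref{morrey}.

To conclude, write $u_t=\tau^{-\mu/2}(w_t-\frac\mu{2\tau}w)$. By \eqref{poin},
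\[
[u_t]_{m,C}\lesssim T^{-\frac{n+\mu-1}2}Q^{-\frac12}\sup_tE_m(t,2Q).
\]
Inserting \eqref{morrey}, and using $(1+Q/T')^b\lesssim(T/T')^b$ and $\beta=\frac{n+\mu-1}2-b$, we obtain \eqref{cell}.
\end{proof}

Let $u^{\rm lin}$ solve $\cL u^{\rm lin}=0$ with data $u_0,u_1$. Applying the proposition to $\chi(t)u^{\rm lin}$, with $\chi=0$ near $t=0$ and $\chi=1$ for $t\ge1$, we see that $X_s(u^{\rm lin}_t)<\infty$.

\subsection{Iteration argument: case (a)}

Choose $s>\frac n2$ admissible in Lemma \ref{comp}. This is possible precisely under condition (a). By local charts and Stein's extension operator, the lemma holds on cells. Moreover $H^s(N_l)\subset L^\infty$. Therefore
\begin{equation}\label{nonlin}
\|F(v)\|_{H^s(C_{jl})}\lesssim T_j^{-\beta p}X_s(v)^p .
\end{equation}
For $J\le\infty$ let $\zeta=\sum_{i\le J}\phi_i$, so that $\zeta=1$ for $\bar t\le T_J$. Set $u^{(0)}=\eps u^{\rm lin}$, and solve $\cL u^{(h+1)}=\zeta F(u_t^{(h)})$ with the data of \eqref{CP}. By Proposition \ref{lin} and \eqref{nonlin},
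\begin{equation}\label{iter}
X_s(u_t^{(h+1)})\le C\eps+C\Sigma_J\,X_s(u_t^{(h)})^p,\qquad\Sigma_J=\sum_{i\le J+1}T_i^\gamma .
\end{equation}
If $\eps^{p-1}\Sigma_J$ is small, then $X_s(u_t^{(h)})\le2C\eps$ for all $h$. This permits $J=\infty$ if $\gamma<0$, $J\approx\eps^{1-p}$ if $\gamma=0$, and $T_J\approx\eps^{-(p-1)/\gamma}$ if $\gamma>0$.

In particular $|u_t^{(h)}|\lesssim\eps\tau^{-\beta}$. Since $F$ is locally Lipschitz, the iterates converge in $C_tH^1\cap C_t^1L^2$ on bounded time intervals. On such intervals the sources are bounded in $L^2_tH^s_x$, so the iterates are bounded in $C_tH^{s+1}\cap C^1_tH^s$. By interpolation they converge in $C^1$. The limit solves \eqref{CP} for $\bar t<T_J$.

\subsection{Iteration argument: case (b)}

Let $\kappa=\frac{(n-2)(p-1)}4\in(0,\frac12)$ and $r=|x|$. By \cite[Lemmas 3.1 and 3.2]{HWY}, if $n\ge3$ and $\Box\varphi=g_1+g_2$ on $[t_0,t_0+T]\times\R^n$, then
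\begin{equation}\label{kss}
\begin{split}
\|\partial\varphi\|_{L^\infty_tL^2_x}&+T^{\kappa-\frac12}\big\|r^{-\kappa}\big(|\partial\varphi|+r^{-1}|\varphi|\big)\big\|_{L^2_{t,x}}\\
&\lesssim\|\partial\varphi(t_0)\|_{L^2}+\|g_1\|_{L^1_tL^2_x}+T^{\frac12-\kappa}\|r^\kappa g_2\|_{L^2_{t,x}}.
\end{split}
\end{equation}
We take $s=1$ and change the norms on the cells $C_{j0}$ only. Let $\nabla'$ be the full gradient in cell coordinates. To $[v]_{1,C_{j0}}$ we add the $L^2(C_{j0})$ norm of $|y|^{-\kappa}(|v|+|\nabla'v|)$. We replace $\|f\|_{H^1(C_{j0})}$ by the $L^2(C_{j0})$ norm of $|y|^\kappa(|f|+|\nabla'f|)$, plus $\|f(0)\|_{L^2}$ if $j=0$.

Proposition \ref{lin} remains true. In Step 1, for a source in $C_{i0}$, use \eqref{kss} for $\Gamma^\alpha w$, $|\alpha|\le1$, with the terms coming from $G$ as $g_2$; the term $\|f(0)\|_{L^2}$ controls $E_1(0)$. Steps 2 and 3 are unchanged. The new part of $[u_t]_{1,C_{j0}}$, where $Q=T$, is bounded by one more application of \eqref{kss} on $I_j$.

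Radial functions satisfy $|v|\lesssim\|v\|_{H^1(N_l)}$ on $N_l$ for $l\ge1$, and $|v|\lesssim|y|^{-\frac{n-2}2}\|v\|_{H^1(N_0)}$ on $N_0$. In the latter case $|F'(v)|\lesssim|y|^{-2\kappa}\|v\|_{H^1(N_0)}^{p-1}$. So the chain rule gives \eqref{nonlin} for the new norms, apart from the term at $t=0$, which is $O(\eps^p)$ for every iterate.

We run the iteration with the Lipschitz function $F_M$ defined by $F_M(0)=0$ and $F_M'=\max\{-M,\min\{M,F'\}\}$. Then all sources are locally in $H^1$, and \eqref{iter} holds uniformly in $M$. The iterates converge in the energy space to a solution $u^M$ of the truncated problem. By the bounds for $E_1$, the second derivatives of $u^M$ are bounded in $L^\infty_tL^2_x$ on bounded time intervals, uniformly in $M$. A subsequence therefore converges in $C_tH^1\cap C^1_tL^2$ as $M\to\infty$. Since $p<2$, the limit is a weak solution for $\bar t<T_J$. \qed

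\section{Proof of Theorem \ref{T3}}

In this section and the next, $r=|x|$ and $k=\frac{n-1}2$. Given $r_0>0$, we use the null coordinates
\[
s=t+r-r_0,\qquad y=t-r+r_0 .
\]
We first produce zeros of $u_t$ along the incoming ray $s=0$. We then show that a $C^1$ solution cannot carry them to the axis.

\subsection{Zeros along a characteristic}

\begin{lemma}\label{flat}
Let $p>1$, $r_0>0$, and let $\lambda>0$ be small. There are radial data in $C_0^\infty(\{|r-r_0|<\lambda\})$, arbitrarily small in any given $C^N$ norm, with the following property. Every radial $C^1$ solution of $\cL u=F(u_t)$ on $[0,r_0]$ which takes these data in $\{|r-r_0|<\lambda\}$ satisfies $u_t(0,r_0)\ne0$, and $u_t=0\ne u_{tt}$ on a segment of the ray $s=0$.
\end{lemma}

\begin{proof}
Put $u=\theta U$ with $0<\theta\le1$, and $a=U_s$, $b=U_y$, $V=U_t=a+b$. The equation reads
\[
U_{sy}=N\doteq\tfrac14\big(\tfrac{n-1}r(a-b)-\tfrac\mu\tau V-\tfrac{\nu^2}{\tau^2}U+\theta^{p-1}F(V)\big).
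\]
Let $h(y)=\exp(-(\frac\lambda2-y)^{-1})$ for $y<\frac\lambda2$, and $h(y)=0$ otherwise. On the square $|s|,|y|\le\lambda$ we solve
\begin{gather*}
U=-\tfrac{s^2}2+\int_0^yb(s,y')\dd y',\qquad a=-s+\int_0^yN(s,y')\dd y',\\
b=h(y)-\int_0^yN(0,y')\dd y'+\int_0^sN(s',y)\dd s' .
\end{gather*}
For small $\lambda$, Picard iteration gives a $C^1$ solution $(U,a,b)=O(\lambda)$ whose first derivatives are $O(1)$, uniformly in $\theta$. It satisfies $V(0,y)=h(y)$ and $V_s=-1+O(\lambda)$. Fix such a $\lambda$. Then
\begin{equation}\label{Vh}
V\approx h(y)+|s|\qquad\text{for }s\le0 .
\end{equation}

We show that $U$ is smooth in $\{s<0\}$, with local bounds independent of $\theta$. To justify the differentiations, replace $h$ by $h+\eta$. Then $V>0$ and everything is smooth for $s\le0$. The bounds will be uniform, and we let $\eta\downarrow0$ at the end.

Suppose that $\partial_y^i(U,a,b,a_s,b_s)$ are bounded in $\{s\le0\}$ for $i\le j$; this is true for $j=0$. For $1\le i\le j$ and every $\rho<1$, \eqref{Vh} gives
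\[
|\partial_y^iV|\le|h^{(i)}(y)|+C|s|\lesssim V^\rho .
\]
Since $p>1$, the chain rule shows that $\partial_y^iF'(V)$ is bounded for $i\le j$. Also $\partial_y^{j+1}(U,a)=\partial_y^j(b,b_s)$ is bounded. Hence $|\partial_s\partial_y^{j+1}b|=|\partial_y^jN_y|\lesssim1+|\partial_y^{j+1}b|$. As $b=h-a$ on $s=0$, Gronwall's lemma in $s$ bounds $\partial_y^{j+1}b$ and $\partial_y^{j+1}b_s$. Finally $\partial_y^{j+1}a_s=\partial_y^jN_s$ is bounded. This completes the induction on $j$.

Where $s\le-c<0$ the nonlinearity is smooth, by \eqref{Vh}. There we induct on the number $i$ of $s$-derivatives. We have $\partial_s^i(U,b)=\partial_s^{i-1}(a,N)$, and $\partial_s^ia$ solves the linear ordinary differential equation in $y$ obtained from $a_y=N$. This proves the asserted smoothness.

Since $h(0)>0$, the solution is also uniformly smooth on a small square $|s|,|y|\le c$. Thus the Cauchy data of $U$ at $t=0$ are bounded in $C^\infty$ for $-\lambda\le r-r_0\le c$, uniformly in $\theta$. Cut them off outside $-\frac{3\lambda}4\le r-r_0\le\frac c2$, and multiply them by a small $\theta$. By uniqueness, $u=\theta U$ for $t\ge0$, $y\le\frac{3\lambda}4$, $s\le\frac c2$. The required segment is $\frac\lambda2<y<\frac{3\lambda}4$.
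\end{proof}

\subsection{Focusing}

\begin{lemma}\label{focus}
Let $1<p\le k$, where $p$ is not an even integer. Let $u$ be a radial $C^1$ solution on $[0,T)$ with data in $C_0^\infty(\R^n\setminus\{0\})$. Let $0<r_0<T$ and $u_t(0,r_0)\ne0$. Then the set of $r\in(0,r_0)$ such that $u_t=0\ne u_{tt}$ at $(r_0-r,r)$ has measure zero.
\end{lemma}

\begin{proof}
Let $v=u_t$ and $\omega=r^ku$. With $\Box_1=\partial_t^2-\partial_r^2$,
\begin{equation}\label{rad}
\Box_1\omega=r^k\big(F(v)-\tfrac\mu\tau v-\tfrac{\nu^2}{\tau^2}u\big)-k(k-1)r^{k-2}u .
\end{equation}
Since $k>1$, $\omega$ is $C^1$ up to the axis and $\partial\omega=0$ there. For small $t_1>0$ the solution extends to $|t|\le2t_1$ and vanishes near the axis for these times. In this strip it solves a semilinear problem in one space variable. By integration along characteristics, $\partial u$ is there as regular as $F$: of H\"older class $C^p$, read as $C^{p-1,1}$ for integer $p$. It is smooth near $(0,r_0)$, where $v\ne0$.

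For small $\ell>0$ set
\[
Dg(t,r)=g(t+\ell,r)-g(t,r),\qquad Z_j=D^j\omega,\qquad\lambda=\min\{1,\ell/r\},\qquad m=\lfloor p\rfloor+1 .
\]
Note that $\partial_tZ_j=r^kD^jv$. We work in $\{t\ge-t_1,\ t+r\le T_1\}$, where $T_1\in(r_0,T)$ is decreased finitely many times. For $1\le j\le m$ we have the implication
\begin{equation}\label{side}
|\Box_1Z_j|\lesssim|\partial_tZ_j|+e(r)\quad\Longrightarrow\quad|\partial Z_j|\lesssim\int_0^re(r')\dd r'+\ell^{\min\{j,p\}}r^k .
\end{equation}
Indeed, for $t\le0$ the last term bounds $|Z_j|+|\partial Z_j|$. Multiply $Z_j$ by a cutoff in $t$ which vanishes for $t\le-t_1$ and equals $1$ for $t\ge0$. Integrate along both families of characteristics starting from the axis, where $\partial Z_j=0$. Then take the supremum in $t$ and apply Gronwall's lemma in $r$.

\emph{Step 1: differences of order less than $m$.} Put $\alpha_j=j$ if $j<p$, and $\alpha_j=p-\frac12$ if $j=p$. We claim that
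\begin{equation}\label{low}
|D^jv|\lesssim\lambda^{\alpha_j}\qquad(0\le j\le m-1).
\end{equation}
This is clear for $j=0$. Assume it for orders less than $j$. At a given point $(t,r)$, let $P_j$ be the polynomial of degree $<j$ with $P_j(i)=v(t+i\ell,r)$ for $0\le i<j$. By Newton's formula,
\[
v(t+j\ell,r)-P_j(j)=D^jv,\qquad|P_j^{(i)}|\lesssim\lambda^{\alpha_i}\ \text{ on }[0,j]\quad(i<j).
\]
Let $\cN_j$ be the $j$-th forward difference of $F\circ P_j$ at $0$, with unit step. Then
\begin{equation}\label{newton}
D^jF(v)=\big(F'(v)+o(1)\big)D^jv+\cN_j,
\end{equation}
where $o(1)$ is uniform as $\ell\to0$. For $j\le p$ the chain rule gives $|\cN_j|\lesssim\lambda^j$. Also $D^ju=\int_0^\ell D^{j-1}v(t+t',r)\dd t'=O(\ell\lambda^{j-1})$. By \eqref{rad}, we may apply \eqref{side} with $e=\ell^{\alpha_j}r^{k-1-\alpha_j}$. Since $\alpha_j<k$, this proves \eqref{low}.

\emph{Step 2: the difference of order $m$.} Write $Z=Z_m$, $P=P_m$, $\cN=\cN_m$ and $\alpha=\alpha_{m-1}$, so that $p-1<\alpha<p$. The number $|\cN|$ is at most the oscillation of $(F\circ P)^{(m-1)}$ on $[0,m]$. In the chain rule for this derivative, the term $F^{(m-1)}(P)(P')^{m-1}$ has oscillation $O(\lambda^p)$. This is because $F^{(m-1)}$ is H\"older continuous of order $p-m+1$, or bounded if $p$ is an integer. The other terms have derivative $O(\lambda^{1+\alpha})$. As $k\ge p$, we get
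\begin{equation}\label{dom}
r^k|\cN|\lesssim r^k\lambda^p\lesssim\ell^p .
\end{equation}
By \eqref{rad}, \eqref{low} and \eqref{newton} with $j=m$,
\begin{equation}\label{top}
\Box_1Z=\big(F'(v)-\tfrac\mu\tau+o(1)\big)Z_t+r^k\cN+O(e_\ell),\qquad e_\ell=\ell^{1+\alpha}+\ell r^{p-2}\min\{\eta_\ell,\lambda^\alpha\}.
\end{equation}
Here $\eta_\ell=\sup|D^{m-1}v|\to0$, since $v$ is continuous. The substitution $r=\ell x$ and dominated convergence give $\int e_\ell\dd r=o(\ell^p)$. Hence \eqref{side} yields $|\partial Z|\lesssim\ell^p$. On the other hand $|Z|\lesssim r^k\ell\lambda^\alpha\lesssim\ell^{1+\alpha}$. For fixed $r>0$ we now have $|D^mv|\le C_r\ell^p$, so $v(\cdot,r)$ is $C^1$ by Marchaud's inequality.

\emph{Step 3: the limit along the ray.} Let $x_0=0$ if $p$ is not an integer, and $x_0=-1$ if $p$ is odd. The $m$-th forward unit difference $c_p$ of $|x|^p$ at $x_0$ is not zero. In the first case the $m$-th derivative of $x^p$ has constant sign on $(0,\infty)$. In the second case we subtract the polynomial $x^p$ and find $c_p=2$.

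Evaluate everything at $(r_0-r+x_0\ell,r)$, and fix $r>0$. If $v(r_0-r,r)=0$, then $P(x)=\ell v_t\,(x+x_0)+o(\ell)$, so $\ell^{-p}\cN\to c_p|v_t|^p$. Otherwise $F$ is smooth near the values of $P$, and $\cN=O(\ell^{1+\alpha})$.

Let $A(r)=\ell^{-p}(Z_t+Z_r)$ and $z(r)=\ell^{-p}Z$ along this ray, and let $B(r)$ be the value of $F'(v)-\mu/\tau$ at $(r_0-r,r)$. Then $\ell^{-p}Z_t=\frac12(A-z')$, and \eqref{top} becomes
\[
A'+\tfrac12BA=\tfrac12Bz'-\ell^{-p}r^k\cN+o(1)\qquad\text{in }L^1(0,r_0).
\]
We have $A(0)=0$, and $A(r_0)=O(\ell^{m-p})$ by smoothness near $(0,r_0)$. Moreover $z'$ is bounded and $z\to0$ uniformly, so $z'\to0$ weakly. Multiply by $E(r)=\exp(\frac12\int_0^rB)$, integrate, and let $\ell\to0$. By \eqref{dom} and dominated convergence,
\[
c_p\int_0^{r_0}E(r)\,r^k\big(|v_t|^p\,\mathbf 1_{\{v=0\}}\big)(r_0-r,r)\dd r=0 .\qedhere
\]
\end{proof}

\subsection{Conclusion}

Apply Lemma \ref{flat} in pairwise disjoint shells around the radii $(1-2^{-j})T$, $j\ge1$, to get data $d_j$ with $\|d_j\|_{C^j}\le2^{-j}\eps_j$. Then $(u_0,u_1)=\sum_j\eps_j^{-1}d_j$ belongs to $C_0^\infty(\R^n\setminus\{0\})$. For $\eps=\eps_j$ the data of \eqref{CP} equal $d_j$ in the $j$-th shell. A $C^1$ solution on $[0,T)$ would contradict Lemma \ref{focus}. \qed

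\section{Proof of Theorem \ref{T4}}

\subsection{The solution in the cone}

For small $\eta\ge0$ let $U^b$ solve $\cL U^b=0$ with $U^b=-\varkappa|x|^2$ and $U^b_t=0$ at $t=\eta$, where $\varkappa>0$. This function is affine in $|x|^2$ and smooth in $(\eta,t)$. At $\eta=t=0$, $x=0$ we have $U^b_{tt}=-2n\varkappa$. Fix $r_0\in(0,1)$ so small that $U^b_{tt}<0$ for $0\le\eta,t,|x|\le2r_0$. Normalize $\varkappa$ so that $U^b_{tt}=-1$ at $\eta=t=0$, $r=r_0$.

For $\eta>0$ let $\cL Z=0$, with $Z=\eta^2\psi(\frac{r-r_0}\eta)$ and $Z_t=0$ at $t=\eta$. Here $\psi$ is smooth and vanishes on $(-\infty,-\frac12]$. Put $U^0=U^b+Z$. In $\cC$ we have $Z=0$ unless $y\le\frac32\eta$. In the variables $(s',y')=(s,y)/\eta$ the operator $\eta^2\cL$ tends to the one-dimensional wave operator as $\eta\to0$. By d'Alembert's formula,
\[
\eta^{-1}U^0_t\longrightarrow H(y')-\tfrac{s'}2\quad\text{in }C^\infty_{\rm loc}(\{s'<\tfrac12\}),\qquad H(y')=1-\tfrac{y'}2-\tfrac12\psi'(1-y').
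\]
Every smooth $H$ which equals $1-\frac{y'}2$ for $y'\ge\frac32$ arises in this way. We take $H=H_0+\chi\sum_{j=0}^pc_jy'^j$. Here $H_0=y'^{p+1}$ near $0$, $H_0>0$ on $(0,\frac32]$, and $\chi\in C_0^\infty(-1,1)$ equals $1$ near $0$.

The Taylor coefficients of order $\le p$ of $\eta^{-1}U^0_t|_{s'=0}$ at $y'=0$ are affine functions of $(c_j)$, and this affine map tends to the identity as $\eta\to0$. So they all vanish for suitable $c_j=o(1)$. Fix $\eta$ small. Then:
\begin{enumerate}
\item[(P1)] in $\cC\cap\{y\le\frac32\eta\}$ we have $\partial_sU^0_t<0$, and $U^0_t|_{s=0}\approx y^{p+1}$;
\item[(P2)] in the rest of $\cC$ we have $U^0_{tt}<0$, and $U^0_t$ has the sign of $\eta-t$.
\end{enumerate}
Let $u_0,u_1$ be the Cauchy data of $U^0$ at $t=0$, cut off outside $|x|\le2r_0$.

For small $\eps$ the smooth equation $\cL U^+=\eps^{p-1}(U^+_t)^p$ with data $u_0,u_1$ has a smooth solution on $[0,2r_0]$. As $\eps\to0$, $U^+\to U^0$ in $C^\infty$ near $\cC$. The right-hand side vanishes to order $p$ at $s=y=0$, and $U^+-U^0$ has zero Cauchy data near that sphere. Comparing Taylor series, we see that $U^+_t-U^0_t$ vanishes there to order $p+1$. Hence (P1) holds for $U^+$ as well.

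By (P2), the zero set of $U^+_t$ near $\cC\cap\{t=\eta\}$ is a smooth radial graph $t=\vartheta(x)$, and $\vartheta\to\eta$ in $C^\infty$. Below this graph, $U^+_t\ge0$ in $\cC$. Let $U^-$ solve $\cL U^-=-\eps^{p-1}(U^-_t)^p$ with the Cauchy data of $U^+$ on this spacelike graph. Then $U^-\to U^0$ in $C^\infty$ near the part of $\cC$ above the graph. In that part $U^-_{tt}<0$, and so $U^-_t\le0$.

Define $U=\eps U^+$ below the graph and $U=\eps U^-$ above it. Both right-hand sides vanish on the graph, so $U$ is $C^2$ near $\cC$. Moreover
\[
g\doteq F(U_t)-\cL U=|U_t|^p\mp U_t^p\ge0,\qquad g=0\text{ in }\cC .
\]
Thus $U$ solves \eqref{CP} in $\cC$. From now on $\eps$ is fixed. By (P1), $U_t\le Cy^{p+1}-cs$ for small $s,y\ge0$. Since $p$ is odd, for small $\ell$ we get
\begin{equation}\label{glow}
g\gtrsim\ell^p\qquad\text{for }\tfrac\ell4\le s\le\tfrac\ell2,\quad0\le y\le c\,\ell^{\frac1{p+1}} .
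\end{equation}

\subsection{Test function argument}

Suppose that a weak solution $u$ on $[0,r_0)$ agrees with $U$ in $\cC$. Let $d=u-U$, extended by zero to $t<0$. Then $d=0$ for $s\le0$. Put $B=\mu/\tau-F'(U_t)$, a radial $C^1$ function, which we extend as such to $t<0$. The uniform convexity of $F$ for $p\ge2$ gives, near $\cC$,
\begin{equation}\label{convex}
\cL_Bd\doteq\Box d+Bd_t+\nu^2\tau^{-2}d\ge g+c|d_t|^p .
\end{equation}

Let $Y=2r_0-y$, so that $r=\frac{s+Y}2$. The adjoint operator satisfies
\[
\cL_B^*(r^{-k}\Phi)=r^{-k}\big(-4\Phi_{sY}-B\Phi_s+B\Phi_Y+M\Phi\big),\qquad M=\tfrac{k(k-1)}{r^2}+\tfrac{\nu^2}{\tau^2}-B_t .
\]
Let $\rho(s)=(1-s/\ell)_+$, and let $K$ be a large constant. On the rectangle $0\le s\le\ell$, $K\ell\le Y\le3r_0$, solve the linear Goursat problem
\[
\cL_B^*(r^{-k}\Phi)=0,\qquad\Phi(\ell,Y)=0,\qquad\Phi(s,K\ell)=\rho(s)^2 .
\]
The solution is $C^1$, and $\Phi_{sY}$ is continuous. The function $\Theta=\Phi_Y+\frac B4\Phi$ vanishes at $s=\ell$ and satisfies $\Theta_s=\frac B4\Theta+O(Y^{-2})\Phi$. Let $\Phi^*(s)$ be the supremum of $|\Phi(s',Y)|$ over $s'\ge s$ and all $Y$. Then $|\Theta|\lesssim\ell Y^{-2}\Phi^*(s)$, and integration in $Y$ gives
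\[
\Big|\Phi-\rho^2\exp\Big(-\frac14\int_{K\ell}^YB\dd Y'\Big)\Big|\le\frac CK\,\Phi^*(s).
\]
Fix $K$ large. Since $\rho$ is nonincreasing, we obtain $\Phi^*\lesssim\rho^2$ and then $\Phi\approx\rho^2$. Reading the equation as an ordinary differential equation in $Y$ for $\Phi_s$, we also get $|\Phi_s|\lesssim\rho/\ell$. So the extension of $\Phi$ by zero to $s>\ell$ is $C^1$.

Let $\chi=\chi_0(Y/K\ell)$, where $\chi_0$ is smooth and nondecreasing, vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. The function $\varphi=\chi^2r^{-k}\Phi$ is supported in a compact subset of $\{t<r_0\}$, and
\[
\varphi\approx(\chi\rho)^2r^{-k},\qquad|\cL_B^*\varphi|\lesssim\ell^{-2}\chi\rho\,r^{-k}\,\mathbf 1_{\{r\approx\ell\}} .
\]
We test \eqref{convex} with $\varphi$. At fixed $x$, $|d|$ is at most the integral of $|d_t|$ in $t$ starting from $s=0$, and $\chi\rho$ is nonincreasing in $t$. Therefore, with integrals over $\{t\geq0,\ 0\le s\le\ell\}$,
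\[
\iint(g+c|d_t|^p)\varphi\dd x\dd t\le\iint d\,\cL_B^*\varphi\dd x\dd t\lesssim\ell^{-1}\iint_{r\approx\ell}|d_t|\,\chi\rho\,r^{-k}\dd x\dd t .
\]
As $\chi\rho\le(\chi\rho)^{2/p}$, Young's inequality lets us absorb $d_t$. Together with \eqref{glow}, this gives
\[
\ell^{\,p+1+\frac1{p+1}}\lesssim\iint g\varphi\dd x\dd t\lesssim\ell^{\,n+1-k-p'}=\ell^{\,k+1-\frac1{p-1}} .
\]
Letting $\ell\to0$, we find $\frac{n-1}2\le p+\frac1{p+1}+\frac1{p-1}$. This is false for $p=3$, $n\ge9$, and for $p\ge5$, $n\ge2p+2$. \qed

\section{Final remarks and open problems}

Theorem \ref{T1} enlarges the blow-up range of \cite{PT,HH1,HH2} whenever $\delta>(n+2)^2$, that is, for $\mu>n+3$ in the massless case. It also lowers the lifespan bounds throughout the old range for those $\delta$. For $\nu=0$ the old threshold tends to $1$ as $\mu\to\infty$, whereas the true one stays at $1+\frac1{n+1}$. For $\delta<0$ the theorem adds the critical case and the optimal lifespan to \cite{Ha}. For $0\le\delta\le(n+2)^2$ the upper bounds were known, and our contribution is their sharpness.

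Corollary \ref{Cor} leaves no case open for $C^1$ solutions. For weak solutions with unbounded derivatives the picture is not complete. Let $n\ge4$ and let $p\le\frac{n-1}2$ not be an even integer. Then we prove existence only for radial data and $p<1+\frac2{n-2}$, and we exclude continuation only for the exponents of Theorem \ref{T4}. That theorem says nothing about weak solutions which differ from the regular one inside $\cC$, since we have no uniqueness result for weak solutions.

Finally, we have not treated the weakly coupled system of \cite{PT}. Taking two identical equations with identical data shows that the critical curve proposed there has to be modified when $\delta>(n+2)^2$.

\begin{thebibliography}{99}
\small
\bibitem{AKT} R. Agemi, Y. Kurokawa, H. Takamura, Critical curve for $p$-$q$ systems of nonlinear wave equations in three space dimensions, J. Differential Equations 167 (2000).
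\bibitem{CDW} T. Cazenave, F. Dickstein, F. B. Weissler, Non-regularity in H\"older and Sobolev spaces of solutions to the semilinear heat and Schr\"odinger equations, Nagoya Math. J. 226 (2017).
\bibitem{COR} J. L. Costa, J. Oliver, F. Rossetti, Global existence for a Fritz John equation in expanding FLRW spacetimes, arXiv:2603.02307.
\bibitem{DW} W. Dai, C. Wang, Strichartz estimates for Klein-Gordon equations on asymptotically hyperbolic manifolds with applications, arXiv:2610.11827.
\bibitem{FH} A. Z. Fino, M. A. Hamza, Global existence for wave equations with scale-invariant time-dependent damping and time derivative nonlinearity, arXiv:2409.13353.
\bibitem{HH1} M. Hamouda, M. A. Hamza, Improvement on the blow-up of the wave equation with the scale-invariant damping and combined nonlinearities, arXiv:2008.02109.
\bibitem{HH2} M. Hamouda, M. A. Hamza, A blow-up result for the wave equation with localized initial data: the scale-invariant damping and mass term with combined nonlinearities, arXiv:2010.05455.
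\bibitem{Ha} M. A. Hamza, On the blow-up of solutions to scale-invariant wave equations with damping and mass: Beyond the positive discriminant restriction, arXiv:2604.06478.
\bibitem{HT} K. Hidano, K. Tsutaya, Global existence and asymptotic behavior of solutions for nonlinear wave equations, Indiana Univ. Math. J. 44 (1995).
\bibitem{HWY} K. Hidano, C. Wang, K. Yokoyama, The Glassey conjecture with radially symmetric data, J. Math. Pures Appl. 98 (2012); arXiv:1107.0847.
\bibitem{JMR} J.-L. Joly, G. M\'etivier, J. Rauch, Focusing at a point and absorption of nonlinear oscillations, Trans. Amer. Math. Soc. 347 (1995).
\bibitem{Ka} D. Kateb, On the boundedness of the mapping $f\mapsto|f|^\mu$, $\mu>1$, on Besov spaces, Math. Nachr. 248--249 (2003).
\bibitem{Kl} S. Klainerman, Uniform decay estimates and the Lorentz invariance of the classical wave equation, Comm. Pure Appl. Math. 38 (1985).
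\bibitem{LT} N.-A. Lai, H. Takamura, Nonexistence of global solutions of nonlinear wave equations with weak time-dependent damping related to Glassey conjecture, arXiv:1711.07591.
\bibitem{NP} W. N. do Nascimento, A. Palmieri, Strauss and Glassey exponents for semilinear wave equations with a non-effective and not scattering producing damping, arXiv:2608.14311.
\bibitem{PT} A. Palmieri, Z. Tu, A blow-up result for a semilinear wave equation with scale-invariant damping and mass and nonlinearity of derivative type, Calc. Var. Partial Differential Equations 60 (2021); arXiv:1905.11025.
\bibitem{Tr} H. Triebel, Theory of Function Spaces II, Birkh\"auser, 1992.
\bibitem{TW} K. Tsutaya, Y. Wakasugi, On Glassey's conjecture for semilinear wave equations in Friedmann-Lema\^itre-Robertson-Walker spacetime, arXiv:2103.03746.
\bibitem{Tz} N. Tzvetkov, Existence of global solutions to nonlinear massless Dirac system and wave equation with small data, Tsukuba J. Math. 22 (1998).
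\bibitem{Wi} J. Wirth, Solution representations for a wave equation with weak dissipation, Math. Methods Appl. Sci. 27 (2004).
\bibitem{Zhou} Y. Zhou, Blow up of solutions to the Cauchy problem for nonlinear wave equations, Chinese Ann. Math. Ser. B 22 (2001).
\end{thebibliography}

\end{document}
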